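\documentclass[preprint,11pt]{elsarticle}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\gl}{\gamma^{\mathrm{loc}}}
\newcommand{\SM}{\setminus}

\begin{document}

\begin{frontmatter}

\title{Sequentiality of spaces of continuous functions with metrizable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

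\begin{abstract}
Let $Y$ be a metrizable space with more than one point, $\I$ an ideal of compact subsets of a space $X$, and suppose that $X$ is $Y_\I$-Tychonoff. We determine when $C_\I(X,Y)$ is sequential. In particular, $C_p(X,Y)$ is sequential iff it is Fr\'echet--Urysohn iff $X$ has the property $\gamma$, whether or not $Y$ is compact. For $Y=\two$ this answers two questions of Gabriyelyan and Osipov in the affirmative, contrary to their conjecture. For an arbitrary ideal, $C_\I(X,Y)$ is sequential iff either $X$ has the property $\gamma_\I$, or $Y$ is finite, $\I$ contains all compact sets, the non-$P$-points of $X$ lie in a compact set and $X$ satisfies a countable form of consonance. If $Y$ is not compact, then $C_\I(X,Y)$ is a $k$-space iff $X$ has the property $\gamma_\I$. If $Y$ is compact and $X$ is metrizable, then $C_p(X,Y)$ is a $k$-space iff $X$ is the topological sum of a $\gamma$-space and a discrete space.
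\end{abstract}

\end{frontmatter}


\section{Introduction}

All spaces in this paper are Tychonoff. Given an ideal $\I$ of compact subsets of a space $X$, we write $C_\I(X,Y)$ for the space of continuous maps $X\to Y$ with the $\I$-open topology. The ideal of finite sets gives the space $C_p(X,Y)$, and the ideal of all compact sets gives $C_k(X,Y)$. The range is omitted when $Y=\mathbb{R}$, and $\two$ is the discrete space $\{0,1\}$. The remaining definitions are collected in Section~\ref{sec:cov}.

For real-valued functions, the main convergence properties coincide by a classical theorem of Gerlits, Nagy and Pytkeev \cite{Gerlits,GN,Pyt82}.

\begin{theorem}[Gerlits--Nagy--Pytkeev]\label{t:GNP}
For every space $X$, each of the following conditions is equivalent to $X$ having the property $\gamma$: {\rm (a)} $C_p(X)$ is Fr\'echet--Urysohn, {\rm (b)} $C_p(X)$ is sequential, {\rm (c)} $C_p(X)$ is a $k$-space.
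\end{theorem}

Pytkeev \cite{Pyt92} showed that (a)--(c) remain equivalent for all spaces $C_\I(X)$. Gabriyelyan and Osipov \cite{GO} replaced the real line by a metrizable space $Y$. They proved that $C_\I(X,Y)$ is Fr\'echet--Urysohn exactly when $X$ has the property $\gamma_\I$, carried Pytkeev's theorem over to metrizable locally convex ranges, and extended Theorem~\ref{t:GNP} as follows.

\begin{theorem}[{\cite[Theorem~4.3]{GO}}]\label{t:GO}
Suppose that $Y$ is metrizable and not compact, and that $X$ is $Y$-Tychonoff. Then the Fr\'echet--Urysohn property, sequentiality and the $k$-space property of $C_p(X,Y)$ are all equivalent to the property $\gamma$ of $X$.
\end{theorem}

Their theorem is stated also for suitable subspaces of $C_p(X,Y)$. Its proof depends on an infinite closed discrete subset of $Y$. For compact $Y$ the assertion about $k$-spaces is false, as any uncountable discrete $X$ shows. For the compact-open topology even the assertion about sequentiality can fail: Gruenhage, Tsaban and Zdomskyy \cite{GTZ} proved that $C_k(M,\two)$ is sequential and not Fr\'echet--Urysohn, where $M$ is the countable metric fan. More generally, they obtained the following result.

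\begin{theorem}[\cite{GTZ}]\label{t:GTZ}
For a zero-dimensional Polish space $X$, the space $C_k(X,\two)$ is sequential if and only if $X$ is locally compact or the set $X'$ of its non-isolated points is compact.
\end{theorem}

Gabriyelyan \cite{Gab} treated all zero-dimensional metrizable $X$ and asked for analogous results on $C_p(X,\two)$ and $C_p(X,Y)$. Banakh \cite{Banakh} treated a class of generalized metric spaces. For arbitrary zero-dimensional $X$, sequentiality of $C_\I(X,\two)$ is restated in the language of clopen covers in \cite[Theorem~3.8]{GO}, but this leaves the next problem open.

\begin{problem}[{\cite[Problem~3.11]{GO}}]\label{prob:GO}
Suppose that $X$ is a zero-dimensional (metrizable) space and $C_p(X,\two)$ is sequential. $(\alpha)$ Must $C_p(X,\two)$ be Fr\'echet--Urysohn? $(\beta)$ Must $C_p(X,\two)^\w$ be sequential?
\end{problem}

Gabriyelyan and Osipov conjectured that both answers are negative. Note that iterating sequential limits gives only the Gerlits--Nagy property $\delta$ of $X$, and Bardyla, \v{S}upina and Zdomskyy \cite{BSZ} showed that, under $\mathfrak p=\mathfrak c$, this property does not imply $\gamma$.

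We prove in ZFC that both answers are positive, and we characterize sequentiality for every metrizable range and every ideal. Let $Y$ be metrizable with $|Y|\geq 2$, and let $X$ be $Y_\I$-Tychonoff. Denote by $X^*$ the closure of the set of non-$P$-points of $X$. The main result of Section~\ref{sec:seq} is Theorem~\ref{t:main}:

\smallskip
\noindent{\em The space $C_\I(X,Y)$ is sequential if and only if either $X$ has the property $\gamma_\I$, or $Y$ is finite, $\I$ is the ideal of all compact sets, $X^*$ is compact and $X$ has the covering property $\mu$ of Definition~\ref{d:mu}.}
\smallskip

\noindent For the pointwise topology the second alternative gives nothing new, so {\em $C_p(X,Y)$ is sequential if and only if $X$ has the property $\gamma$} (Corollary~\ref{c:Cp}). This covers $C_p(X,[0,1])$ for every $X$ and solves Problem~\ref{prob:GO}. We also extend Theorem~\ref{t:GTZ} to \v{C}ech-complete spaces (Corollary~\ref{c:Cech}).

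In Section~\ref{sec:k} we extend Theorem~\ref{t:GO} to all ideals of compact sets (Theorem~\ref{t:k}). For compact $Y$, we describe the metrizable spaces $X$ such that $C_p(X,Y)$ is a $k$-space (Theorem~\ref{t:k-metric}). This is a pointwise counterpart of Pol's theorem on $C_k(X,[0,1])$ in \cite{Pol}.

The proof of the main result has two parts. First, sequentiality yields a {\em local} form of the property $\gamma_\I$. Since functions with compact range cannot escape to infinity, we prevent unwanted sequences from converging by forcing their pointwise limits to be discontinuous. This part was suggested by the fact that a sequential group cannot contain closed copies of both the metric fan and the sequential fan, see \cite{BZ}. Second, we pass from the local property to a {\em global} diagonalization property, which makes every sequential subspace Fr\'echet--Urysohn. Nyikos \cite{Nyikos} used diagonalization for the same purpose in topological groups. Neither part needs an algebraic structure on $Y$, and both apply to the subspaces considered in \cite{GO}.


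\section{Covering properties and separation conditions}\label{sec:cov}

Throughout the paper, $(Y,d)$ is a metric space with at least two points and $\I$ is an {\em ideal of compact sets} of $X$, that is, a cover of $X$ by compact sets which is closed under finite unions and compact subsets. The ideals of finite sets and of all compact sets are denoted by $\FF(X)$ and $\KK(X)$. ``Almost all'' means ``all but finitely many''.

\subsection{Covering properties}

Let $S\subseteq X$. A family $\U$ of subsets of $X$ {\em $\I$-covers} $S$ if each $K\in\I$ with $K\subseteq S$ lies in a member of $\U$. A sequence $(U_n)_{n\in\w}$ is an {\em $\I$-sequence on $S$} if each such $K$ lies in $U_n$ for almost all $n$. When $S=X$ we speak of {\em $\I$-covers} and {\em $\I$-sequences}. A cover may have $X$ as a member, and a sequence may have repetitions. As in \cite{GO}, the space $X$ has
\begin{enumerate}
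\item[$\bullet$] the {\em property $\gamma_\I$} if from each open $\I$-cover one can select an $\I$-sequence;
\item[$\bullet$] the {\em property $\e_\I$} if from each open $\I$-cover one can select a countable $\I$-cover;
\item[$\bullet$] the {\em property $\varphi_\I$} if, whenever $\eta_0\subseteq\eta_1\subseteq\cdots$ and $\bigcup_n\eta_n$ is an open $\I$-cover, there is an $\I$-sequence $(X_r)_{r\in\w}$ of subsets of $X$ such that each $X_r$ is $\I$-covered by some $\eta_n$.
\end{enumerate}
The subscript is dropped for $\I=\FF(X)$, and $\I$ is replaced by the letter $k$ for $\I=\KK(X)$. A space with the property $\e_\I$ is Lindel\"of, because the finite unions of members of an open cover form an $\I$-cover.

\begin{definition}\label{d:loc}{\em
The space $X$ has the {\em property $\gl_\I$} if for every sequence $(\U_n)_{n\in\w}$ of open $\I$-covers and every $F\in\I$, there are sets $U_n\in\U_n$ and an open set $N\supseteq F$ such that $(U_n)_{n\in\w}$ is an $\I$-sequence on $N$.}
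\end{definition}

The set $N$ is allowed to depend on the covers. Nevertheless, this property has a global consequence, namely the $\I$-version of Scheepers' principle $\mathsf S_1(\Gamma,\Gamma)$ from \cite{Sch}. The tree in the proof is modelled on the game-theoretic proof that Rothberger spaces remain Lindel\"of after countably closed forcing \cite{Paw,ST}, although no result of those papers is needed.

\begin{proposition}\label{p:diag}
Let $X$ have the properties $\e_\I$ and $\gl_\I$. For each $n\in\w$, let $(U_{n,m})_{m\in\w}$ be an $\I$-sequence of open sets. Then there are numbers $m_n$ such that $(U_{n,m_n})_{n\in\w}$ is an $\I$-sequence.
\end{proposition}

\begin{proof}
Call a set $p\subseteq\w\times\w$ {\em wide} if $\{m:(n,m)\in p\}$ is infinite for every $n$. Say that $p$ is {\em good on} a set $N\subseteq X$ if each $K\in\I$ with $K\subseteq N$ lies in $U_{n,m}$ for almost all $(n,m)\in p$. Fix a map $\pi:\w\to\w$ which takes every value infinitely often.
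\smallskip

{\em Claim 1. If $p$ is wide and $F\in\I$, then some wide set $q\subseteq p$ is good on an open set containing $F$.}
For every $j\in\w$, the family
\[
\U_j:=\{U_{\pi(j),m}: m\geq j \mbox{ and } (\pi(j),m)\in p\}
\]
is an open $\I$-cover. By $\gl_\I$, there are an open set $N\supseteq F$ and numbers $l_j\geq j$ such that $(\pi(j),l_j)\in p$ and $(U_{\pi(j),l_j})_{j\in\w}$ is an $\I$-sequence on $N$. The set $q:=\{(\pi(j),l_j):j\in\w\}$ is wide and good on $N$. This proves the claim.
\smallskip

By recursion on the length of $s\in\w^{<\w}$ we choose wide sets $p_s$ and open sets $N_s$ such that
\begin{enumerate}
\item[(a)] $p_s$ is good on $N_s$, and $p_{s^\frown i}\subseteq p_s$ for all $i\in\w$;
\item[(b)] $\{N_{s^\frown i}:i\in\w\}$ is an $\I$-cover of $X$.
\end{enumerate}
Start with $p_\emptyset:=\w\times\w$ and $N_\emptyset:=\emptyset$. Given $p_s$, the open sets on which some wide subset of $p_s$ is good form an $\I$-cover by Claim~1. Using $\e_\I$, select from it an $\I$-cover $\{N_{s^\frown i}:i\in\w\}$, and let $p_{s^\frown i}$ be the corresponding wide subsets of $p_s$.
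\smallskip

{\em Claim 2. There is a branch $s_0\subset s_1\subset\cdots$ of $\w^{<\w}$ such that $X=\bigcup_jN_{s_j}$.}
For $x\in X$, apply $\gl_\I$ to $F=\{x\}$ and the countably many covers in (b). We get an open neighborhood $O_x$ of $x$ and a map $\sigma_x:\w^{<\w}\to\w$ such that
\begin{equation}\label{e:sigma}
\mbox{each } z\in O_x \mbox{ belongs to } N_{s^\frown\sigma_x(s)} \mbox{ for almost all } s\in\w^{<\w}.
\end{equation}
Since $X$ is Lindel\"of, $X=\bigcup_{l\in\w}O_{x_l}$ for some points $x_l$. Put
\[
s_0:=\emptyset,\qquad s_{j+1}:=s_j{}^\frown\sigma_{x_{\pi(j)}}(s_j).
\]
Let $z\in O_{x_l}$. There are infinitely many nodes $s_j$ with $\pi(j)=l$, so (\ref{e:sigma}) gives $z\in N_{s_{j+1}}$ for one of them. The claim is proved.
\smallskip

For every $n$, choose $m_n$ with $(n,m_n)\in p_{s_n}$. Let $K\in\I$. By Claim~2, the compact space $K$ is covered by finitely many sets $N_{s_j}$. Taking a closed shrinking of this cover, write $K=K_0\cup\dots\cup K_t$ with $K_j\in\I$ and $K_j\subseteq N_{s_j}$. The pairs $(n,m_n)$ with $n\geq j$ are distinct and belong to $p_{s_j}$. Hence, by (a), $K_j\subseteq U_{n,m_n}$ for almost all $n$. Thus $K\subseteq U_{n,m_n}$ for almost all $n$.\qed
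\end{proof}

The next property will describe the exceptional case of the main theorem. It is a countable variant of consonance in the sense of Dolecki, Greco and Lechicki \cite{DGL}, and the proof of Lemma~\ref{l:mu}(ii) is the usual proof that \v{C}ech-complete spaces are consonant.

\begin{definition}\label{d:mu}{\em
A family of open subsets of $X$ is {\em saturated} if it contains all open subsets of its members and the unions of all increasing sequences of its members. The space $X$ has the {\em property $\mu$} if $X$ is a member of every saturated open $k$-cover of $X$.}
\end{definition}

\begin{lemma}\label{l:mu}
\begin{enumerate}
\item[{\rm (i)}] Every space with the property $\mu$ is Lindel\"of.
\item[{\rm (ii)}] Every Lindel\"of \v{C}ech-complete space has the property $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given an open cover, the open sets covered by countably many of its members form a saturated $k$-cover.

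(ii) Write $X=\bigcap_nG_n$ with $G_n$ open in $\beta X$, and suppose that $\U$ is a saturated open $k$-cover with $X\notin\U$. Put $V_0:=X$, and assume that an open set $V_n\notin\U$ has been chosen. Being Lindel\"of, $X$ is the union of an increasing sequence of open sets $W_i$ whose closures in $\beta X$ lie in $G_n$. For some $i$, the set $V_{n+1}:=V_n\cap W_i$ is not in $\U$. Now $\bigcap_n\mathrm{cl}_{\beta X}V_n$ is a compact subset of $X$, so it lies in some $U\in\U$. By the compactness of $\beta X$, we have $V_n\subseteq U$ for some $n$. Then $V_n\in\U$, a contradiction.\qed
\end{proof}

A point $z\in X$ is a {\em $P$-point} if every $G_\delta$-set containing $z$ is a neighborhood of $z$. Thus $z$ is not a $P$-point exactly when $z\in\overline E\SM E$ for some $F_\sigma$-set $E$. Recall that $X^*$ is the closure of the set of non-$P$-points. Borrowing a term from \cite{GM}, we say that a sequence $(E_n)_{n\in\w}$ of subsets of $X$ {\em moves off $\I$} if each $K\in\I$ is disjoint from some $E_n$.

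\begin{lemma}\label{l:star}
\begin{enumerate}
\item[{\rm (i)}] If $K\subseteq X$ is compact, then each point of $K\SM X^*$ is isolated in $K$.
\item[{\rm (ii)}] If $X$ is Lindel\"of and $X^*$ is not compact, then some sequence of non-closed $F_\sigma$-sets moves off $\KK(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $W$ be a closed neighborhood of the point which misses $X^*$. An accumulation point of a countable set is never a $P$-point, so the compact set $K\cap W$ is finite.

(ii) The closed Lindel\"of subspace $X^*$ is not pseudocompact, and $X$ is normal. Hence some continuous function $h:X\to[0,\infty)$ is unbounded on $X^*$. For each $n$, choose a non-$P$-point $z_n$ with $h(z_n)>n$ and an $F_\sigma$-set $S_n$ with $z_n\in\overline{S_n}\SM S_n$. The sets $E_n:=S_n\cap h^{-1}([n,\infty))$ are as required.\qed
\end{proof}

\subsection{Separation conditions}

The topology of $C_\I(X,Y)$ is generated by the sets $[K;V]:=\{g:g(K)\subseteq V\}$, where $K\in\I$ and $V\subseteq Y$ is open. Since $\I$ is closed under compact subsets, this topology is also generated by the pseudometrics
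\[
d_K(f,g):=\max\{d(f(x),g(x)):x\in K\},\qquad K\in\I,
\]
where $d_\emptyset:=0$. The constant function with value $a$ is denoted by $\aaa$.

\begin{definition}\label{d:rich}{\em
Let $\DD\subseteq Y$ have at least two points. A subspace $H$ of $C_\I(X,Y)$ is {\em $\DD$-rich} if, given $K\in\I$, a continuous map $f:K\to\DD$ with finite image, a closed set $A\subseteq X$ disjoint from $K$ and a point $y\in\DD$, there is $g\in H$ with $g{\restriction}_K=f$ and $g(A)\subseteq\{y\}$.}
\end{definition}

This only combines two notions of \cite{GO}. The space $X$ is {\em $Y_\I$-Tychonoff} ({\em $Y$-Tychonoff} when $\I=\FF(X)$) if $C_\I(X,Y)$ is itself $Y$-rich. In that case the relatively $\DD_\I$-Tychonoff subspaces of \cite[Definition~3.1]{GO} are $\DD$-rich. If $X$ is zero-dimensional or $Y$ is path-connected, then $X$ is $Y_\I$-Tychonoff \cite[Propositions~2.9 and~2.10]{GO}. Taking $K=\emptyset$ and $A=X$, we see that a $\DD$-rich subspace contains $\aaa$ for every $a\in\DD$.

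The next proposition is essentially contained in \cite[Theorems~3.3 and~4.6]{GO}. We include the short argument in the form we need.

\begin{proposition}\label{p:known}
Let $H$ be a $\DD$-rich subspace of $C_\I(X,Y)$.
\begin{enumerate}
\item[{\rm (i)}] If $H$ has countable tightness, in particular if $H$ is sequential, then $X$ has the property $\e_\I$.
\item[{\rm (ii)}] $H$ is Fr\'echet--Urysohn if and only if $X$ has the property $\gamma_\I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix distinct $a,b\in\DD$ and an open $\I$-cover $\U$. Let $P$ consist of all $g\in H$ such that $g(X\SM U_g)\subseteq\{b\}$ for some $U_g\in\U$. By richness, $\aaa\in\overline P$. If $K\in\I$ and $g\in P$ lies in the neighborhood $[K;Y\SM\{b\}]$ of $\aaa$, then $K\subseteq U_g$. So a countable subset of $P$ with $\aaa$ in its closure gives a countable $\I$-cover in $\U$, and a sequence in $P$ converging to $\aaa$ gives an $\I$-sequence. This proves (i) and the necessity in (ii).

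If $X$ has the property $\gamma_\I$, then $C_\I(X)$ is Fr\'echet--Urysohn, see \cite[Theorem~4.7.4]{MN} or \cite[Corollary~3.5]{GO}. Let $f\in\overline A$ in $H$. The zero function is in the closure of the set of functions $x\mapsto d(f(x),g(x))$, $g\in A$, so it is the limit of a sequence of them. The corresponding sequence in $A$ converges to $f$.\qed
\end{proof}


\section{Sequentiality of $C_\I(X,Y)$ and its subspaces}\label{sec:seq}

We begin with three lemmas, each of which gives a condition under which sequentiality implies the property $\gamma_\I$.

\begin{lemma}\label{l:FU}
Let $H$ be a sequential $\DD$-rich subspace of $C_\I(X,Y)$. If $X$ has the property $\gl_\I$, then $H$ is Fr\'echet--Urysohn and $X$ has the property $\gamma_\I$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:known}, $X$ has the property $\e_\I$. Let $A\subseteq H$, and let $A_1$ be the set of limits in $H$ of sequences from $A$. Suppose that $f_n\in A_1$ and $f_n\to f\in H$. Choose $f_{n,m}\in A$ with $\lim_mf_{n,m}=f_n$, and put
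\[
U_{n,m}:=\{x\in X:d(f_{n,m}(x),f_n(x))<2^{-n}\}.
\]
For each $n$ these open sets form an $\I$-sequence. Take numbers $m_n$ as in Proposition~\ref{p:diag}. For every $K\in\I$ we have $d_K(f_{n,m_n},f_n)<2^{-n}$ for almost all $n$. Hence $f_{n,m_n}\to f$ and $f\in A_1$. Thus $A_1$ is sequentially closed, and so $A_1=\overline A$. This means that $H$ is Fr\'echet--Urysohn, and Proposition~\ref{p:known}(ii) applies.\qed
\end{proof}

\begin{lemma}\label{l:fan}
Let $H$ be a sequential $\DD$-rich subspace of $C_\I(X,Y)$, and let $a,b\in\DD$ be distinct. Assume that there are closed subsets $Z_{n,m}$ $(n,m\in\w)$ of $H$ such that:
\begin{enumerate}
\item[{\rm (a)}] $\aaa\notin Z_{n,m}$ for all $n,m$;
\item[{\rm (b)}] if $n\in\w$, $m_0<m_1<\cdots$ and $g_j\in Z_{n,m_j}$, then $(g_j)_{j\in\w}$ does not converge in $H$;
\item[{\rm (c)}] for all $K\in\I$ and $\delta>0$ there are $n\in\w$ and $K'\in\I$ such that, for every $m\in\w$ and every open $U\supseteq K'$, some $g\in Z_{n,m}$ satisfies $d_K(g,\aaa)<\delta$ and $g(X\SM U)\subseteq\{b\}$.
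\end{enumerate}
Then $X$ has the properties $\gl_\I$ and $\gamma_\I$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:FU}, it is enough to verify $\gl_\I$. Fix open $\I$-covers $\U_n$ and a set $F\in\I$. For each $n$, the sets $U_0\cap\dots\cap U_n$ with $U_i\in\U_i$ form an open $\I$-cover. By Proposition~\ref{p:known}(i), we can select from it an $\I$-cover $\{V_{n,m}:m\in\w\}$. Put $r:=d(a,b)/2$ and
\[
B_{n,m}:=\{g\in Z_{n,m}: d_F(g,\aaa)\leq r \mbox{ and } g(X\SM V_{n,m})\subseteq\{b\}\}.
\]
These sets are closed in $H$. By (a), their union $B$ does not contain $\aaa$.

We claim that $\aaa\in\overline B$. Let $F\subseteq K\in\I$ and $0<\delta\leq r$. Take $n$ and $K'$ as in (c), and choose $m$ with $K'\subseteq V_{n,m}$. Applying (c) to this $m$ and $U=V_{n,m}$, we get $g\in B_{n,m}$ with $d_K(g,\aaa)<\delta$, as required.

Since $H$ is sequential, there are functions $g_j\in B_{n_j,m_j}$ converging to some $g\in H\SM B$. As the sets $B_{n,m}$ are closed, no pair $(n,m)$ occurs infinitely often among the pairs $(n_j,m_j)$. Therefore, by (b), no $n$ occurs infinitely often among the numbers $n_j$. Passing to a subsequence, we may assume that $n_j\geq j$. Then $V_{n_j,m_j}\subseteq U_j$ for some $U_j\in\U_j$.

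The set $N:=g^{-1}(Y\SM\{b\})$ is open, and it contains $F$ because $d_F(g,\aaa)\leq r$. Let $K\in\I$ and $K\subseteq N$. Then $[K;Y\SM\{b\}]$ is a neighborhood of $g$, so for almost all $j$ we have
\[
K\subseteq g_j^{-1}(Y\SM\{b\})\subseteq V_{n_j,m_j}\subseteq U_j.
\]
Thus $(U_j)_{j\in\w}$ is an $\I$-sequence on $N$.\qed
\end{proof}

\begin{lemma}\label{l:off}
Let $H$ be a sequential $\DD$-rich subspace of $C_\I(X,Y)$. If some sequence $(E_n)_{n\in\w}$ of non-closed $F_\sigma$-subsets of $X$ moves off $\I$, then $X$ has the properties $\gl_\I$ and $\gamma_\I$.
\end{lemma}

\begin{proof}
Choose $z_n\in\overline{E_n}\SM E_n$, and write $E_n$ as the union of an increasing sequence $(E_{n,m})_{m\in\w}$ of nonempty closed sets. Fix distinct $a,b\in\DD$ and consider the closed sets
\[
Z_{n,m}:=\{g\in H: g(z_n)=a \mbox{ and } g(E_{n,m})=\{b\}\}.
\]
Condition (a) of Lemma~\ref{l:fan} is clear. The limit of a sequence as in (b) would equal $b$ on $E_n$ and $a$ at $z_n\in\overline{E_n}$, which is impossible for a continuous function. To check (c), let $K\in\I$. Choose $n$ with $K\cap E_n=\emptyset$ and put $K':=K\cup\{z_n\}$. If $m\in\w$ and $U\supseteq K'$ is open, then the closed set $E_{n,m}\cup(X\SM U)$ misses $K'$. By richness, some $g\in H$ equals $b$ on this closed set and $a$ on $K'$. So (c) holds, and Lemma~\ref{l:fan} applies.\qed
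\end{proof}

Now we show that a rich subspace can be sequential without being Fr\'echet--Urysohn only in a very special situation.

\begin{theorem}\label{t:structure}
Let $\DD$ be a closed subset of $Y$, and let $H$ be a $\DD$-rich subspace of $C_\I(X,Y)$ which is sequential but not Fr\'echet--Urysohn. Then:
\begin{enumerate}
\item[{\rm (i)}] $\I=\KK(X)$;
\item[{\rm (ii)}] $X^*$ is compact;
\item[{\rm (iii)}] there is a compact set $L\subseteq X$ such that $L\SM X^*$ is infinite;
\item[{\rm (iv)}] $\DD$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{p:known}, $X$ has the property $\e_\I$ but not the property $\gamma_\I$. Hence, by Lemma~\ref{l:off},
\begin{equation}\label{e:off}
\mbox{no sequence of non-closed $F_\sigma$-sets moves off $\I$.}
\end{equation}

(i) Suppose that $C\subseteq X$ is compact and $C\notin\I$. Fix distinct $a,b\in\DD$ and put $P:=\{g\in H:b\in g(C)\}$. No member of $\I$ contains $C$, so richness gives $\aaa\in\overline P\SM P$. Hence there are $g_j\in P$ converging to some $g\in H\SM P$. Choose $x_j\in C$ with $g_j(x_j)=b$. For $K\in\I$, the set $[K\cap C;Y\SM\{b\}]$ is a neighborhood of $g$, and therefore $x_j\notin K$ for almost all $j$. Let $z\in C$ be a cluster point of $(x_j)_{j\in\w}$. Taking $K=\{z\}$, we see that $x_j\neq z$ for almost all $j$. So the countable sets $E_n:=\{x_j:j\geq n\}\SM\{z\}$ are not closed. They move off $\I$, contrary to (\ref{e:off}).
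\smallskip

(ii) follows from (\ref{e:off}) and Lemma~\ref{l:star}(ii).
\smallskip

(iii) Suppose that $K\SM X^*$ is finite for every compact $K$. We shall verify $\gl_\I$, which contradicts Lemma~\ref{l:FU}. Let $\U_n$ be open $\I$-covers and let $F\in\I$. By (i) and (ii), there are $U_n\in\U_n$ containing the compact set $F\cup X^*$. Take a continuous function $h:X\to[0,1]$ with
\[
F\cup X^*\subseteq N:=h^{-1}(0)\subseteq\bigcap_{n\in\w}U_n .
\]
On each compact set, $h$ takes only finitely many values. Hence the $F_\sigma$-sets $E_n:=h^{-1}((0,2^{-n}])$ move off $\I$. By (\ref{e:off}), some $E_n$ is closed, and then $N=h^{-1}([0,2^{-n}))\SM E_n$ is open. Clearly $(U_n)_{n\in\w}$ is an $\I$-sequence on $N$.
\smallskip

(iv) Suppose that $\DD$ is infinite. We obtain a contradiction by constructing sets $Z_{n,m}$ as in Lemma~\ref{l:fan}. In both cases below, $b$ is any point of $\DD\SM\{a\}$.
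\smallskip

{\em Case 1. There are $a\in\DD$ and $a_n\in\DD\SM\{a\}$ with $a_n\to a$.} Take $L$ as in (iii) and distinct points $x_m\in L\SM X^*$. By (i), $L\in\I$. Put
\[
Z_{n,m}:=\{g\in H: g(x_m)=a_n \mbox{ and } g(x_i)=a \mbox{ for all } i\neq m\}.
\]
These sets are closed and satisfy (a). If $g\in Z_{n,m}$, $g'\in Z_{n,m'}$ and $m\neq m'$, then $d_L(g,g')\geq d(a_n,a)>0$, which gives (b). For $K\in\I$ and $\delta>0$, choose $n$ with $d(a_n,a)<\delta$ and put $K':=K\cup L$. By Lemma~\ref{l:star}(i), each $x_m$ is isolated in $K'$. So the map on $K'$ which equals $a_n$ at $x_m$ and $a$ elsewhere is continuous. Given an open $U\supseteq K'$, richness extends this map to a member of $H$ equal to $b$ outside $U$. Thus (c) holds.
\smallskip

{\em Case 2. The closed set $\DD$ is discrete.} Choose distinct points $a,y_0,y_1,\ldots$ in $\DD$. Since $H$ is not metrizable, $X\notin\I$, so $\{X\SM\{z\}:z\in X\}$ is an open $\I$-cover. By $\e_\I$, there are points $z_n$ such that each $K\in\I$ omits some $z_n$. Put
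\[
Z_{n,m}:=\{g\in H:g(z_n)=y_m\}.
\]
These closed sets satisfy (a). They satisfy (b) because $(y_m)_{m\in\w}$ has no convergent subsequence in $Y$. For $K\in\I$, choose $n$ with $z_n\notin K$ and put $K':=K\cup\{z_n\}$. Then (c) follows by applying richness to the map which equals $a$ on $K$ and $y_m$ at $z_n$.\qed
\end{proof}

\begin{corollary}\label{c:Cp}
Let $H$ be a $\DD$-rich subspace of $C_p(X,Y)$; for example, let $X$ be $Y$-Tychonoff and $H=C_p(X,Y)$. Then the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $H$ is sequential;
\item[{\rm (ii)}] $H$ is Fr\'echet--Urysohn;
\item[{\rm (iii)}] $X$ has the property $\gamma$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $|\DD|=2$. For $\I=\FF(X)$, assertions (i) and (iii) of Theorem~\ref{t:structure} are incompatible. So a sequential $H$ is Fr\'echet--Urysohn. The converse is trivial, and the rest is Proposition~\ref{p:known}(ii).\qed
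\end{proof}

Below we prove the main result of the paper. The subsequence argument in the proof of sufficiency generalizes the one given for the metric fan in \cite[Theorem~3.1]{GTZ}.

\begin{theorem}\label{t:main}
Let $Y$ be a metrizable space with at least two points, $\I$ an ideal of compact sets of $X$, and let $X$ be $Y_\I$-Tychonoff. Then $C_\I(X,Y)$ is sequential if and only if at least one of the following conditions holds:
\begin{enumerate}
\item[{\rm (A)}] $X$ has the property $\gamma_\I$;
\item[{\rm (B)}] $Y$ is finite, $\I=\KK(X)$, the set $X^*$ is compact and $X$ has the property $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that $C_\I(X,Y)$ is sequential and (A) fails. By Proposition~\ref{p:known} and Theorem~\ref{t:structure} with $\DD=Y$, only the property $\mu$ remains to be proved. Let $\U$ be a saturated open $k$-cover. Fix distinct $a,b\in Y$ and put
\[
P:=\{g\in C_k(X,Y):g^{-1}(a)\in\U\}.
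\]
If $K$ is compact and $K\subseteq U\in\U$, then a continuous function equal to $a$ on $K$ and to $b$ outside $U$ belongs to $P$. Hence $\aaa\in\overline P$.

Let $g_j\in P$ converge to $g$, and consider the decreasing sequence of $F_\sigma$-sets
\[
E_n:=\bigcup_{j\geq n}\{x\in X:g_j(x)\neq g(x)\}.
\]
As $Y$ is finite, each compact set misses almost all $E_n$. Thus every subsequence of $(E_n)_{n\in\w}$ moves off $\KK(X)$, and Lemma~\ref{l:off} shows that almost all $E_n$ are closed. For such $n$, the set $g^{-1}(a)\SM E_n$ is an open subset of $g_n^{-1}(a)$, so it belongs to $\U$. These sets increase to $g^{-1}(a)$, whence $g\in P$. Therefore $P$ is sequentially closed, and hence closed. So $\aaa\in P$, that is, $X\in\U$.
\smallskip

Conversely, (A) implies sequentiality by Proposition~\ref{p:known}. Assume (B). We identify $Y$ with a finite cyclic group, so that $C_k(X,Y)$ is a topological group. It suffices to show that a sequentially closed set $A$ with $\mathbf 0\in\overline A$ contains $\mathbf 0$. Let $\U$ be the family of all open sets $U\subseteq X$ such that
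\[
X^*\not\subseteq U\quad\mbox{or}\quad\mbox{some $g\in A$ vanishes on $U$}.
\]
Since $\mathbf 0\in\overline A$ and the sets $g^{-1}(0)$ are open, $\U$ is a $k$-cover. It contains all open subsets of its members.

Let $U$ be the union of an increasing sequence of sets $U_n\in\U$. We show that $U\in\U$. We may assume that $X^*\subseteq U$ and, since $X^*$ is compact, that $X^*\subseteq U_0$. Choose $g_n\in A$ vanishing on $U_n$, and consider the map $e:=(g_n)_{n\in\w}:X\to Y^\w$. It is constant on the neighborhood $U_0$ of $X^*$. It is also constant near each point outside $X^*$, because its fibers are $G_\delta$-sets. So the fibers of $e$ form an open partition of $X$, which is countable by Lemma~\ref{l:mu}(i). By a diagonal argument, some subsequence of $(g_n)_{n\in\w}$ is eventually constant on each fiber. Its pointwise limit $g$ is constant on fibers, and hence continuous. A compact set meets only finitely many fibers, so the subsequence converges to $g$ in $C_k(X,Y)$. Thus $g\in A$. As $g$ vanishes on $U$, we get $U\in\U$.

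We have shown that $\U$ is saturated. By the property $\mu$, $X\in\U$, which means that $\mathbf 0\in A$.\qed
\end{proof}

\begin{corollary}\label{c:infinite}
Let $X$ be $Y_\I$-Tychonoff.
\begin{enumerate}
\item[{\rm (i)}] If $Y$ is infinite, then $C_\I(X,Y)$ is sequential iff it is Fr\'echet--Urysohn iff $X$ has the property $\gamma_\I$.
\item[{\rm (ii)}] For every $Y$, the power $C_\I(X,Y)^\w$ is sequential iff it is Fr\'echet--Urysohn iff $X$ has the property $\gamma_\I$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) follows from Theorem~\ref{t:main} and Proposition~\ref{p:known}. For (ii), identify $C_\I(X,Y)^\w$ with $C_\I(X,Y^\w)$. Extending maps coordinatewise, we see that $X$ is $(Y^\w)_\I$-Tychonoff, so (i) applies.\qed
\end{proof}

In particular, (i) holds for $C_\I(X,[0,1])$ with arbitrary $X$ and $\I$. Corollaries~\ref{c:Cp} and~\ref{c:infinite} answer both parts of Problem~\ref{prob:GO}.

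\begin{corollary}\label{c:answer}
If $X$ is zero-dimensional and $C_p(X,\two)$ is sequential, then $C_p(X,\two)$ and $C_p(X,\two)^\w$ are Fr\'echet--Urysohn.
\end{corollary}

Next we remove metrizability from Theorem~\ref{t:GTZ}.

\begin{corollary}\label{c:Cech}
Let $X$ be zero-dimensional and \v{C}ech-complete. Then $C_k(X,\two)$ is sequential if and only if $X$ is Lindel\"of and either $X$ is locally compact or $X'$ is compact.
\end{corollary}

\begin{proof}
Since $X$ is a $k$-space, Lemma~\ref{l:star}(i) shows that all points outside $X^*$ are isolated. Hence $X^*=X'$. Let $X$ be Lindel\"of. If $X$ is locally compact, then it is hemicompact and $C_k(X,\two)$ is metrizable. If $X'$ is compact, then $C_k(X,\two)$ is sequential by Lemma~\ref{l:mu}(ii) and Theorem~\ref{t:main}.

Conversely, let $C_k(X,\two)$ be sequential. Then $X$ is Lindel\"of by Proposition~\ref{p:known}. Assume that $X'$ is not compact. By Lemmas~\ref{l:star}(ii) and~\ref{l:off}, $X$ has the property $\gl_k$. Suppose that a point $x$ has no compact neighborhood. By \v{C}ech-completeness, $x$ lies in a compact set $F$ with a decreasing base $(W_n)_{n\in\w}$ of open neighborhoods in $X$. Each family $\{X\SM\{z\}:z\in W_n\}$ is a $k$-cover. So there are $z_n\in W_n$ and $l\in\w$ such that $(X\SM\{z_n\})_{n\in\w}$ is a $k$-sequence on $W_l$. This is impossible, since $F\cup\{z_n:n\geq l\}$ is a compact subset of $W_l$.\qed
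\end{proof}

\begin{remark}{\em
In condition (B), the set $X^*$ cannot be replaced by $X'$. Let $S$ be the topological sum of countably many copies of the one-point Lindel\"ofication of an uncountable discrete space. As a Lindel\"of $P$-space, $S$ has the property $\gamma$ by a result of Galvin, see \cite{GN}. Put $X:=M\oplus S$, where $M$ is the countable metric fan. Then $X^*$ is a singleton and $X'$ is not compact. The space $C_k(X,\two)$ contains a copy of $C_k(M,\two)$, so it is not Fr\'echet--Urysohn.

To see that it is sequential, we check the property $\mu$. Let $\U$ be a saturated open $k$-cover of $X$ and let $F\subseteq S$ be finite. Consider the open sets $V\subseteq M$ such that $V\cup W\in\U$ for some open $W$ with $F\subseteq W\subseteq S$. They form a $k$-cover of $M$, which is saturated because $S$ is a $P$-space. By Lemma~\ref{l:mu}(ii), $M$ is one of them. Hence the open sets $W\subseteq S$ with $M\cup W\in\U$ form an $\FF(S)$-cover, which contains an $\FF(S)$-sequence $(W_n)_{n\in\w}$. The open sets $M\cup\bigcap_{i\geq n}W_i$ belong to $\U$ and increase to $X$. Thus $X\in\U$.\qed}
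\end{remark}


\section{The $k$-space property of $C_\I(X,Y)$ and its subspaces}\label{sec:k}

For non-compact ranges we follow the scheme of Gerlits \cite{Gerlits}, which consists of two steps. The first one is \cite[Lemma~4.1]{GO}; we reprove it for completeness. Note that if the union of a sequence of closed subsets of a $k$-space is not closed, then some compact set meets infinitely many of them.

\begin{lemma}\label{l:phi}
Let $\DD$ be an infinite closed discrete subset of $Y$, and let $H$ be a $\DD$-rich subspace of $C_\I(X,Y)$. If $H$ is a $k$-space, then $X$ has the property $\varphi_\I$.
\end{lemma}

\begin{proof}
Let $\eta_0\subseteq\eta_1\subseteq\cdots$ be families whose union is an open $\I$-cover. We may assume that no $\eta_n$ is an $\I$-cover, since otherwise $X_r:=X$ will do. Choose distinct $y_0,y_1,\ldots\in\DD$ and put
\[
V_n:=Y\SM\{y_i:i>n\},\qquad A_n:=\{g\in H:\eta_n \mbox{ $\I$-covers } g^{-1}(V_n)\}.
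\]
The set $H\SM A_n$ is the union of the open sets $H\cap[K;V_n]$, taken over those $K\in\I$ which lie in no member of $\eta_n$. So $A_n$ is closed, and $\mathbf y_0\notin A_n$. If $K\in\I$ and $K\subseteq U\in\eta_n$, then a member of $H$ equal to $y_0$ on $K$ and to $y_{n+1}$ outside $U$ belongs to $A_n$. Hence $\mathbf y_0$ is in the closure of $\bigcup_nA_n$, and some compact set $C\subseteq H$ meets infinitely many $A_n$.

Put $X_r:=\bigcap_{g\in C}g^{-1}(V_r)$. For $K\in\I$, the open sets $[K;V_r]$ increase and cover $H$. Almost all of them contain $C$, so $(X_r)_{r\in\w}$ is an $\I$-sequence. Given $r$, take $n\geq r$ and $g\in C\cap A_n$. Then $X_r\subseteq g^{-1}(V_n)$, so $\eta_n$ $\I$-covers $X_r$.\qed
\end{proof}

In \cite[Lemma~4.2]{GO}, the second step is carried out for the pointwise topology and two-valued functions. The next lemma adapts Gerlits' free sequence argument to arbitrary ideals and metric ranges. We use Arhangel'ski\u{\i}'s theorem (see \cite[\S7]{Hodel}) that a compact space of uncountable tightness contains a {\em free sequence} $(f_\alpha)_{\alpha<\w_1}$. This means that, for each $\xi<\w_1$, the sets $\{f_\alpha:\alpha<\xi\}$ and $\{f_\alpha:\alpha\geq\xi\}$ have disjoint closures.

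\begin{lemma}\label{l:tight}
If $X$ has the property $\varphi_\I$, then every compact subspace $C$ of $C_\I(X,Y)$ has countable tightness.
\end{lemma}

\begin{proof}
Suppose that $(f_\alpha)_{\alpha<\w_1}$ is a free sequence in $C$. Let $P_\xi$ and $Q_\xi$ be the closures of $\{f_\alpha:\alpha<\xi\}$ and $\{f_\alpha:\alpha\geq\xi\}$, respectively. These compact sets are disjoint, so there are $K_\xi\in\I$ and $\delta_\xi>0$ such that
\begin{equation}\label{e:free}
d_{K_\xi}(f,g)\geq\delta_\xi\quad\mbox{for all } f\in P_\xi \mbox{ and } g\in Q_\xi.
\end{equation}
Fix $\delta>0$ for which $\Xi:=\{\xi:\delta_\xi\geq\delta\}$ is uncountable. Let $\eta_n$ be the family of all open sets $U\subseteq X$ such that $K_\xi\subseteq U$ for at most $n$ ordinals $\xi\in\Xi$.

We claim that $\bigcup_n\eta_n$ is an $\I$-cover. Let $K\in\I$. By compactness, the free sequence is covered by finitely many closed sets $C_1,\dots,C_t\subseteq C$ of $d_K$-diameter less than $\delta$. We may assume that each set $S_i:=\{\alpha:f_\alpha\in C_i\}$ is nonempty. Put $\alpha_i:=\min S_i$. The compact sets $C_i\cap Q_\xi$, $\xi\in S_i$, are nonempty and decreasing, so they have a common point $g_i$. The open set
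\[
U:=\{x\in X:d(f_{\alpha_i}(x),g_i(x))<\delta \mbox{ for } i=1,\dots,t\}
\]
contains $K$. Let $\xi\in\Xi\SM\{\alpha_1,\dots,\alpha_t\}$, say $\xi\in S_i$. Then $f_{\alpha_i}\in P_\xi$ and $g_i\in Q_\xi$, so $K_\xi\not\subseteq U$ by (\ref{e:free}). Hence $U\in\eta_t$, and the claim is proved.

Take $(X_r)_{r\in\w}$ as in the definition of $\varphi_\I$. Some $X_r$ contains $K_\xi$ for infinitely many $\xi\in\Xi$, and this $X_r$ is $\I$-covered by some $\eta_n$. But the union of the sets $K_\xi$ over $n+1$ such ordinals lies in no member of $\eta_n$, a contradiction.\qed
\end{proof}

\begin{theorem}\label{t:k}
Let $\DD$ be an infinite closed discrete subset of $Y$, and let $H$ be a $\DD$-rich subspace of $C_\I(X,Y)$; for example, let $Y$ be non-compact, $X$ be $Y_\I$-Tychonoff and $H=C_\I(X,Y)$. Then the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $H$ is Fr\'echet--Urysohn;
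\item[{\rm (ii)}] $H$ is sequential;
\item[{\rm (iii)}] $H$ is a $k$-space;
\item[{\rm (iv)}] $X$ has the property $\gamma_\I$.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Proposition~\ref{p:known}, only (iii)$\Rightarrow$(iv) needs a proof. By Lemmas~\ref{l:phi} and~\ref{l:tight}, $X$ has the property $\varphi_\I$ and all compact subsets of $H$ have countable tightness. Consequently, for $A\subseteq H$, the union of the closures of all countable subsets of $A$ meets each compact set in a closed set, and so is closed. Thus $H$ has countable tightness, and $X$ has the property $\e_\I$.

Given an open $\I$-cover, select from it an $\I$-cover $\{U_n:n\in\w\}$ and apply $\varphi_\I$ to $\eta_n:=\{U_0,\dots,U_n\}$. A set which is $\I$-covered by a finite family lies in one of its members. Hence each term $X_r$ of the resulting $\I$-sequence lies in some $U_{n_r}$, and $(U_{n_r})_{r\in\w}$ is an $\I$-sequence.\qed
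\end{proof}

For compact ranges, discrete summands of $X$ must be allowed. For the pointwise topology and metrizable $X$, nothing else changes. Case~2 below is close to Pol's embedding of $\w^{\w_1}$ into function spaces \cite[Lemma~1]{Pol}.

\begin{theorem}\label{t:k-metric}
Let $Y$ be compact, and let $X$ be a metrizable $Y$-Tychonoff space. Then $C_p(X,Y)$ is a $k$-space if and only if $X=L\oplus D$, where $L$ has the property $\gamma$ and $D$ is discrete (either summand may be empty).
\end{theorem}

\begin{proof}
If $X=L\oplus D$ as in the statement, then $C_p(X,Y)=C_p(L,Y)\times Y^D$ is the product of a Fr\'echet--Urysohn space and a compact space. It is a $k$-space by \cite[3.3.27]{Eng}.

Conversely, let $C_p(X,Y)$ be a $k$-space. We first prove that $X'$ lies in a separable open set. Suppose not, and fix distinct $a,b\in Y$. We shall find points $z_\alpha$ and $x_{i,\alpha}$ $(\alpha<\w_1$, $i\in\w)$ with $\lim_ix_{i,\alpha}=z_\alpha$ such that the closed sets
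\[
G_{n,\alpha}:=\{g\in C_p(X,Y):g(z_\alpha)=a \mbox{ and } g(x_{i,\alpha})=b \mbox{ for } i\leq n\}
\]
have the following property.
\begin{enumerate}
\item[$(*)$] For each finite $F\subseteq X$ there is a finite $s\subseteq\w_1$ such that, for every $n$, some $g\in\bigcap_{\alpha\notin s}G_{n,\alpha}$ equals $a$ on $F$.
\end{enumerate}

{\em Case 1. Some point $z$ has no separable neighborhood.} Put $z_\alpha:=z$ for all $\alpha$. For each $i$, choose distinct points $x_{i,\alpha}\neq z$, $\alpha<\w_1$, within distance $2^{-i}$ of $z$, which form a closed discrete subset of $X$. Any point of $X$ equals $x_{i,\alpha}$ for only finitely many pairs $(i,\alpha)$. So, for finite $F$, the set $s:=\{\alpha:x_{i,\alpha}\in F\mbox{ for some } i\}$ is finite. The set $\{x_{i,\alpha}:i\leq n,\ \alpha\notin s\}$ is closed and misses $F\cup\{z\}$. As $X$ is $Y$-Tychonoff, $(*)$ follows.
\smallskip

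{\em Case 2. The space $X$ is locally separable.} Then $X'$ is not separable, for otherwise it would be covered by countably many separable open sets. Hence there is a discrete family $\{W_\alpha:\alpha<\w_1\}$ of open sets with points $z_\alpha\in W_\alpha\cap X'$. Choose $x_{i,\alpha}\in W_\alpha\SM\{z_\alpha\}$ converging to $z_\alpha$. Given a finite $F$, put $s:=\{\alpha:F\cap\overline{W_\alpha}\neq\emptyset\}$, and take an open $W\supseteq F$ whose closure misses $\bigcup_{\alpha\notin s}\overline{W_\alpha}$. Let $h\in C(X,Y)$ equal $a$ on $F$ and $b$ outside $W$. Given $n$, choose $h_\alpha\in G_{n,\alpha}$ equal to $b$ outside $W_\alpha$. Define $g$ to be $h$ on $W$, $h_\alpha$ on $W_\alpha$ for $\alpha\notin s$, and $b$ elsewhere. Since these open sets form a discrete family, $g$ is continuous, and $(*)$ holds.
\smallskip

In both cases, let $A_n$ be the set of all $g\in C_p(X,Y)$ such that $g\notin G_{n,\alpha}$ for at most $n$ ordinals $\alpha$. Then $A_n$ is closed and $\aaa\notin A_n$. By $(*)$ with $n=|s|$, the function $\aaa$ is in the closure of $\bigcup_nA_n$. Hence there are $n_0<n_1<\cdots$ and $g_j\in A_{n_j}$ such that the sequence $(g_j)_{j\in\w}$ lies in a compact set. Let $g\in C_p(X,Y)$ be a cluster point of this sequence. Each $g_j$ has only finitely many exceptional ordinals, so there is $\alpha<\w_1$ with $g_j\in G_{n_j,\alpha}$ for all $j$. Then $g(z_\alpha)=a$ and $g(x_{i,\alpha})=b$ for all $i$, contrary to the continuity of $g$.

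Thus $X'$ lies in a separable open set $L$. The set $D:=X\SM L$ consists of isolated points, so $X=L\oplus D$ and $C_p(L,Y)$ is a $k$-space. Restriction to a countable dense subset of $L$ shows that all compact subsets of $C_p(L,Y)$ are metrizable. Therefore $C_p(L,Y)$ is sequential, and $L$ has the property $\gamma$ by Corollary~\ref{c:Cp}.\qed
\end{proof}

For compact $Y$ and non-metrizable $X$ we have no characterization of the $k$-space property. The last paragraph of the proof above gives a positive answer to the following question when $X$ is separable.

\begin{problem}
Let $X$ be a zero-dimensional Lindel\"of space such that $C_p(X,\two)$ is a $k$-space. Does $X$ have the property $\gamma$?
\end{problem}


\end{document}
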